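# Self-dual orbit closures of symmetric spaces and square roots of $\exp(\pi i h)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popov and Tevelev characterized and classified the projectively self-dual nilpotent orbit closures in the isotropy modules of complex symmetric spaces. We give a simpler proof. The orbits in question correspond to the square roots of $\exp(\pi i\,\mathrm{ad}\,h)$ that fix an $\mathfrak{sl}_2$-triple $\{e,h,f\}$ and its centralizer. For exceptional Lie algebras these square roots are found by hand from the list of complex nilpotent orbits, without the classification of real orbits and their centralizers. One row of the original tables has to be deleted.

## 1. Introduction

The hyperplanes tangent to a projective variety $X$ sweep out its dual variety $\check X$. Smooth varieties are seldom self-dual, cf. [Ei], but Popov [P] found many singular examples among projectivized nilpotent orbit closures. Popov and Tevelev [PT] determined all the examples that come from symmetric spaces. Their result consists of algebraic criteria for self-duality, a reduction to simple Lie algebras, and explicit lists [PT, Theorems 3–6 and 8–14].

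The exceptional lists are the expensive part. In [PT] they are extracted from Đoković's classification [D1], [D2] of all nilpotent orbits, with their real centralizers, in the twelve noncompact exceptional real forms. Bulois [Bu] recovered the classical lists by complex linear algebra, but also used Đoković's tables for the exceptional types. I know of no earlier proof that avoids classifying all nilpotent orbits of each symmetric space.

The goal of this paper is to find the self-dual orbits directly. We fix the nilpotent element and solve for the involution (Theorem 2). This treats all real forms of a complex algebra at once, and in most cases it comes down to a few congruences. The proof still has a finite check, displayed in Tables 2 and 3, but the only orbit tables it quotes concern complex Lie algebras. The criteria are proved in a few lines, and the classical lists follow from Schur's lemma. No result of [P], [PT], [D1] or [D2] is used.

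Several ingredients are known.

- Condition (vi) of Theorem 1 occurs in the proof of [PT, Theorem 5]. Short proofs of (ii)$\Leftrightarrow$(vi) are in [Bu] and [Ge].
- The quadric argument in Section 3 removes the finiteness hypothesis used in [P]. It may be folklore.
- Multiplying an involution by $\exp(\pi i h/2)$ is a known device; see [ABV, Chapter 27] and [Pa]. Kawanaka [Ka] also derives orbits of graded algebras from complex orbits.
- The multiplicity spaces of Section 4 are standard and are used in [PT] and [Bu].
- Naming an element of a component group by the subalgebra it fixes follows Sommers [So].

What is new, as far as I know, is the derivation of the classification from Theorem 2.

## 2. Main reductions

Let $\mathfrak g$ be a complex semisimple Lie algebra with adjoint group $G$ and Killing form $B$. Let $\theta$ be an automorphism of order 2, with eigenspace decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$. Let $\mathfrak g_{\mathbb R}=\mathfrak k_{\mathbb R}\oplus\mathfrak p_{\mathbb R}$ be a real form with Cartan involution $\theta$. Denote by $G^\theta$ the centralizer of $\theta$ in $G$ and by $K$ its identity component. We identify $\mathfrak p$ with $\mathfrak p^*$ using $B$.

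For an $\mathfrak{sl}_2$-triple $\{e,h,f\}$, let $\mathfrak s$ be its span and $\mathfrak g(j)$ the $j$-eigenspace of $\mathrm{ad}\,h$. Let $C$ and $\mathfrak c$ be the centralizers of $\mathfrak s$ in $G$ and $\mathfrak g$. The triple is *normal* if $e,f\in\mathfrak p$. We use the following standard facts; see [CM], [KR], [Se].

**(F1)** We have $\mathfrak z_{\mathfrak g}(e)=\mathfrak c\oplus\mathfrak u$, where $\mathfrak c$ is reductive and $\mathfrak u=\mathfrak z_{\mathfrak g}(e)\cap\bigoplus_{j>0}\mathfrak g(j)$ is the unipotent radical. Two triples with the same $e$, or with the same $h$, are $G$-conjugate.

**(F2)** A nonzero nilpotent $e\in\mathfrak p$ belongs to a normal triple, which is unique up to conjugation by $Z_K(e)$.

**(F3)** After conjugation by $K$, the span $\mathfrak s$ of a normal triple is the complexification of $\mathfrak s\cap\mathfrak g_{\mathbb R}\cong\mathfrak{sl}_2(\mathbb R)$. The real nilpotent orbit attached to $K\cdot e$ by the Kostant–Sekiguchi bijection meets this subalgebra.

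A nilpotent $e\in\mathfrak p$ is *$(-1)$-distinguished* if $\mathfrak z_{\mathfrak p}(e)$ has no nonzero semisimple elements. A nilpotent $x\in\mathfrak g_{\mathbb R}$ is *compact* if a reductive Levi subalgebra of $\mathfrak z_{\mathfrak g_{\mathbb R}}(x)$ is the Lie algebra of a compact subgroup of $G$.

**Theorem 1.** *For a normal triple $\{e,h,f\}$ and $X=\mathbf P(\overline{K\cdot e})\subset\mathbf P(\mathfrak p)$, the following are equivalent:*

- (i) $X=\check X$;
- (ii) *$e$ is $(-1)$-distinguished;*
- (iii) *the reductive Levi factors of $\mathfrak z_{\mathfrak k}(e)$ and $\mathfrak z_{\mathfrak g}(e)$ have equal dimensions;*
- (iv) *these factors are isomorphic;*
- (v) *the real orbit attached to $K\cdot e$ consists of compact elements;*
- (vi) $\mathfrak c\subset\mathfrak k$.

Now fix an arbitrary triple $\{e,h,f\}$ and let $\theta$ vary. Put
$$\tau=\exp\bigl(\tfrac{\pi i}{2}\,\mathrm{ad}\,h\bigr),\qquad 
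\Sigma=\{\sigma\in\operatorname{Aut}\mathfrak g\mid \sigma|_{\mathfrak s+\mathfrak c}=\mathrm{id},\ \sigma^2=\tau^2\}.$$
Thus $\tau$ acts on $\mathfrak g(j)$ by $i^j$. The element $e$ is called *even* if $\tau^2=1$.

**Theorem 2.** *The map $\sigma\mapsto(\sigma\tau,e)$ induces a bijection from the $C$-conjugacy classes in $\Sigma$ to the $G$-conjugacy classes of pairs $(\theta,y)$, where $\theta$ has order 2 and $y\in G\cdot e$ is $(-1)$-distinguished for $\theta$.*

For a given $\theta$, these classes of pairs are the $G^\theta$-orbits of such elements $y$. The next statement reduces the classification to simple $\mathfrak g$.

**Theorem 3.** (a) *Let $\mathfrak g=\bigoplus\mathfrak g_l$ be a sum of $\theta$-stable ideals and $e=\sum e_l$, with $e_l\in\mathfrak p_l$ nonzero and nilpotent. Then $X$ is the join of the varieties $X_l=\mathbf P(\overline{K_l\cdot e_l})$. Moreover, $X=\check X$ if and only if $X_l=\check X_l$ in $\mathbf P(\mathfrak p_l)$ for all $l$.*

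(b) *If $\theta$ exchanges the summands of $\mathfrak g=\mathfrak h\oplus\mathfrak h$, a nilpotent element $(y,-y)$ is $(-1)$-distinguished if and only if $y$ is distinguished in $\mathfrak h$.*

An ideal with $e_l=0$ lies in $\mathfrak c$. It prevents self-duality if $\mathfrak p_l\ne0$, and can be discarded otherwise.

## 3. Proofs of Theorems 1–3

*Proof of Theorem 1.* Choose the triple as in (F3), and let $x\in\mathfrak s$ belong to the real orbit. The spaces $\mathfrak c$ and $\mathfrak u$ are $\theta$-stable, and $\mathfrak c_{\mathbb R}=\mathfrak c\cap\mathfrak g_{\mathbb R}$ is a $\theta$-stable real form of $\mathfrak c$. By (F1), the algebras $\mathfrak c$, $\mathfrak c\cap\mathfrak k$ and $\mathfrak c_{\mathbb R}$ are reductive Levi subalgebras of $\mathfrak z_{\mathfrak g}(e)$, $\mathfrak z_{\mathfrak k}(e)$ and $\mathfrak z_{\mathfrak g_{\mathbb R}}(x)$. Hence (iii), (iv) and (vi) are equivalent.

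Since $h\in\mathfrak k$, the orbit $K\cdot e$ is a cone. The orthogonal complement in $\mathfrak p$ of its tangent space $[\mathfrak k,e]$ is $\mathfrak z_{\mathfrak p}(e)$, so
$$\check X=\mathbf P\bigl(\overline{K\cdot\mathfrak z_{\mathfrak p}(e)}\bigr).$$

If (vi) fails, there is a nonzero $y\in\mathfrak c\cap\mathfrak p_{\mathbb R}$. It is semisimple with real eigenvalues, so (ii) and (v) fail. It gives a point of $\check X$ outside $X$, so (i) fails.

If (vi) holds, $\mathfrak c_{\mathbb R}$ is the Lie algebra of the centralizer of $\mathfrak s$ in the compact group $\exp\mathfrak k_{\mathbb R}$, which gives (v). Also $\mathfrak z_{\mathfrak p}(e)\subset\mathfrak u$ consists of nilpotent elements. This gives (ii), and shows that both $X$ and $\check X$ lie on the quadric $B(y,y)=0$.

Any irreducible subvariety of this quadric is contained in its dual. Indeed, differentiating the equation shows that $y$ is orthogonal to the tangent space at $y$. By the biduality theorem, $X\subset\check X\subset\check{\check X}=X$. $\square$

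*Proof of Theorem 2.* The automorphism $\tau$ negates $e$ and $f$, fixes $h$ and $\mathfrak c$, and satisfies $\tau^4=1$. It commutes with every automorphism that fixes $h$. So for $\theta=\sigma\tau$, the condition $\sigma\in\Sigma$ says exactly that $\theta^2=1$, that our triple is normal for $\theta$, and that (vi) holds. By Theorem 1 the map is well defined.

Given $(\theta,y)$, choose a normal triple through $y$ and conjugate it to our triple by (F1). This proves surjectivity.

Suppose that $g\in G$ takes $(\sigma\tau,e)$ to $(\sigma'\tau,e)$. Then it takes our triple to a triple through $e$ that is normal for $\sigma'\tau$. By (F2), we can multiply $g$ by an element commuting with $\sigma'\tau$ so that it lies in $C$. Then $g\sigma g^{-1}=\sigma'$. $\square$

*Proof of Theorem 3.* (a) The orbit $K\cdot e$ is the product of the cones $K_l\cdot e_l$, so $X$ is the join. The sum of normal triples through the $e_l$ is a normal triple with centralizer $\bigoplus\mathfrak c_l$. Now apply (vi).

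(b) Both properties fail for $y=0$. Otherwise, a triple $\{y,h,f\}$ in $\mathfrak h$ with centralizer $\mathfrak c_0$ gives the normal triple $\{(y,-y),(h,h),(f,-f)\}$. Its centralizer $\mathfrak c_0\oplus\mathfrak c_0$ lies in the diagonal exactly when $\mathfrak c_0=0$. $\square$

## 4. Classification for classical $\mathfrak g$

Let $\mathfrak g$ be $\mathfrak{sl}(V)$, $\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$. Up to an automorphism of $\mathfrak g$, the involution is of one of two kinds, cf. [OV].

**(A)** It is conjugation by an operator $J$ with $J^2=1$. If $V$ carries a form, $J$ multiplies it by $\eta=\pm1$. The real forms are those of Table 1.

**(B)** We have $\mathfrak g=\mathfrak{sl}(V)$ and $\theta(y)=-y^*$, the adjoint being taken for a nondegenerate form $b$. The real form is $\mathfrak{sl}_n(\mathbb R)$ if $b$ is symmetric and $\mathfrak{sl}_n(\mathbb H)$ if $b$ is skew.

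Let $R_d$ be the simple $d$-dimensional $\mathfrak s$-module. Its invariant form $\varphi_d$ is symmetric for odd $d$ and skew for even $d$. The operator $t_d=\operatorname{diag}(1,-1,1,\dots)$ in a weight basis commutes with $h$, anticommutes with $e$ and $f$, and multiplies $\varphi_d$ by $(-1)^{d-1}$.

For a normal triple, write
$$V=\bigoplus_d M_d\otimes R_d,\qquad m_d=\dim M_d .$$
By Schur's lemma, an invariant form on $V$ is an orthogonal sum of forms $\psi_d\otimes\varphi_d$. Likewise, in case (A) we have $J=\bigoplus J_d\otimes t_d$ with $J_d^2=1$. Let $p_d$ and $q_d$ be the multiplicities of $1$ and $-1$ in $J_d$. Then $\operatorname{tr}J=\sum_{d\text{ odd}}(p_d-q_d)$.

These numbers form the usual signed Young diagram of the orbit [CM, §§9.3, 9.5]. Up to the order of $p_d$ and $q_d$, they are the fine partitions of [PT], with multiplicities doubled in the quaternionic cases. When several $K$-orbits share a diagram, the theorem applies to each of them.

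**Theorem 4.** *In case* (A), *$e$ is $(-1)$-distinguished exactly under the conditions of Table 1. For $\mathfrak{sl}_n(\mathbb R)$ the condition is that $e$ has one Jordan block in $V$. For $\mathfrak{sl}_n(\mathbb H)$ it is that $e$ has exactly two blocks, of equal size.*

TABLE 1

| $\mathfrak g_{\mathbb R}$ | $\mathfrak g$ | $\eta$ | odd $d$ | even $d$ |
|---|---|---|---|---|
| $\mathfrak{su}_{p,q}$ | $\mathfrak{sl}$ | | $p_dq_d=0$ | $p_dq_d=0$ |
| $\mathfrak{so}_{p,q}$ | $\mathfrak{so}$ | $1$ | $p_dq_d=0$ | $m_d=0$ |
| $\mathfrak{sp}_{p,q}$ | $\mathfrak{sp}$ | $1$ | $p_dq_d=0$ | $m_d\in\{0,2\}$ |
| $\mathfrak{sp}_n(\mathbb R)$ | $\mathfrak{sp}$ | $-1$ | $m_d=0$ | $p_dq_d=0$ |
| $\mathfrak u_n^*(\mathbb H)$ | $\mathfrak{so}$ | $-1$ | $m_d\in\{0,2\}$ | $p_dq_d=0$ |

*Proof.* (A) Condition (vi) says that each $J_d$ commutes with $\mathfrak c_d$. Here $\mathfrak c_d$ is $\mathfrak{gl}(M_d)$ if there is no form, and the Lie algebra preserving $\psi_d$ otherwise. In the latter case $J_d$ multiplies $\psi_d$ by the sign $\eta(-1)^{d-1}$.

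A nonzero $M_d$ is a simple $\mathfrak c_d$-module unless it is an orthogonal plane. For an orthogonal plane, the commutant consists of the operators that are diagonal in an isotropic basis. So if there is no form, or the sign is $+1$, the condition is $J_d=\pm1$. If the sign is $-1$, the eigenspaces of $J_d$ are isotropic, and the condition is that $M_d$ is zero or an orthogonal plane. This is Table 1.

(B) With $t=\bigoplus1\otimes t_d$, the form $b(t\,\cdot,\cdot)$ is $\mathfrak s$-invariant. Hence $b=\bigoplus b_d\otimes\varphi_d(t_d\,\cdot,\cdot)$. The second factors are symmetric, so each $b_d$ has the symmetry of $b$.

The space $\mathfrak c\cap\mathfrak p$ consists of the families of self-adjoint operators on the $M_d$ whose total trace on $V$ is zero. It vanishes exactly when only one $M_d$ is nonzero and all its self-adjoint operators are scalar. The last condition means $m_d=1$ for symmetric $b$, and $m_d=2$ for skew $b$. $\square$

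## 5. Classification for exceptional simple $\mathfrak g$

Number the simple roots $\alpha_j$ as in Bourbaki. Let $\omega_j$ be the fundamental coweights and $W$ the Weyl group.

By the Bala–Carter theorem, we may take $e$ distinguished in the Lie algebra $\mathfrak l$ of a standard Levi subgroup $L$, obtained by deleting a set $I$ of nodes. We take $\mathfrak s\subset\mathfrak l$, with $h$ in the standard Cartan subalgebra and $\alpha_k(h)\in\{0,2\}$ for $k\notin I$. The center $S$ of $L$ is a maximal torus of $C$. The restrictions $a_j=\alpha_j|_S$, $j\in I$, form a basis of its character group.

We quote the following data on complex nilpotent orbits:

- their labels, weighted diagrams, types of $\mathfrak c$ and groups $C/C^\circ$ [Ca, §13.1];
- their Dynkin indices $|h|^2/2$, where coroots of long roots have square length 2 [Dy].

**Theorem 5.** *Up to $C$-conjugacy, the elements of $\Sigma$ are:*

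- (a) *$\sigma=1$, if $e$ is even;*
- (b) *$\sigma=\exp(\pi i\mu)$, with $\mu$ as in Table 2;*
- (c) *the involutions in the third column of Table 3.*

*In* (b) *the three entries for $D_4(a_1)$ are conjugate, and the two signs $\pm$ give conjugate elements if $\mathfrak g\ne E_6$. There are no other coincidences. The type of $\theta=\sigma\tau$ is as shown in the tables.*

*A class of type* EV *or* EVII *gives two $(-1)$-distinguished $K$-orbits, unless $e$ is $A_4$ or $E_6(a_1)$. Every other class gives one. These are all the $(-1)$-distinguished orbits.*

*Proof.* **Solutions in $S$.** Write $\sigma=\exp(\pi i\mu)$, where $\mu=\sum_{j\in I}\mu_j\omega_j$ and the $\mu_j$ are taken modulo 2. Then $\sigma\in\Sigma$ if and only if
$$\mu_j\in\tfrac12\alpha_j(h)+\mathbb Z\ \ (j\in I),\qquad \beta(\mu)\in2\mathbb Z\ \ \text{for all simple roots $\beta$ of }\mathfrak c. \tag{1}$$

The solution $\sigma=1$ occurs exactly for even $e$. Any other solution is central in $C^\circ$, of order 2 if $e$ is even and of order 4 if not. So $\mathfrak c$ has a nonzero center, or a simple factor whose simply connected group has a central element of that order. The orbits in [Ca] that pass this test are those of Table 2. The table gives the data entering (1), and the solutions are read off from them.

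The roots in Table 2 can be checked directly; compare also [LT]. A nonzero weight $\beta$ of $S$ is a root of $\mathfrak c$ exactly when its weight space in $\mathfrak g$ contains a nonzero $\mathfrak s$-invariant vector. For each listed $\beta$, that space is one of
$$R_1,\quad R_7\oplus R_1,\quad R_9\oplus R_1,\quad R_2\otimes R_2,\quad R_3\otimes R_3,\quad R_2\otimes R_2\otimes R_3,\quad R_2\otimes R_3\otimes R_4,$$
$$\Lambda^2R_4,\quad \Lambda^2R_5\otimes R_3,\quad \Lambda^3R_7,\quad (R_8\oplus R_6\oplus R_2)\otimes R_2,$$
or the 27-dimensional module of $E_6$ with $\mathfrak s\subset F_4$. All of these contain $R_1$. The listed roots have the Cartan matrix of $[\mathfrak c,\mathfrak c]$, so they form a base.

Suppose that $w\in W$ normalizes $L$ and that $w(h)$ is $L$-conjugate to $h$. By (F1) applied in $\mathfrak l$, some element of $C$ acts on $S$ as $w$ does. For $\mathfrak g\ne E_6$, take $w=-1$; this identifies the two signs. For $D_4(a_1)$, take the element of $W(E_6)$ that rotates the extended diagram of $E_6$; it fixes $h$ and permutes the three solutions cyclically. In the rows of $E_6$ that contain $\pm$, the group $C$ is connected, so the two solutions are not conjugate.

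**Solutions outside $S$.** Every $\sigma\in\Sigma$ centralizes $S$. Suppose first that $\sigma$ is inner. Then it lies in $L$ and gives a nontrivial element of the adjoint group $L/S$ centralizing $\mathfrak s$. Among the distinguished orbits in simple factors of proper Levi subalgebras, only
$$C_3(a_1),\quad E_6(a_3),\quad E_7(a_3),\quad E_7(a_4),\quad E_7(a_5)$$
admit such an element. For $E_6$ and $E_7$ this is in [Ca]. In the classical factors, the other distinguished orbits are principal or have two Jordan blocks in $\mathfrak{so}_{2n}$, and their triples have trivial centralizer in the adjoint group. So either $e$ is distinguished or its label contains one of these five.

Suppose next that $\sigma$ is outer, so that $\mathfrak g=E_6$. It preserves each weight space of $S$. After multiplication by an element of $L$, it therefore preserves the standard torus and Borel subgroup, and it still fixes $\omega_j$ for $j\in I$. Hence $I\subset\{2,4\}$, and $e$ is distinguished or is one of $2A_2$, $2A_2+A_1$, $A_5$.

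Seven of these candidates are not even:

- $C_3(a_1)$ in $F_4$;
- $2A_2+A_1$ and $A_5$ in $E_6$;
- $E_6(a_3)+A_1$, $E_7(a_3)$, $E_7(a_4)$ and $E_7(a_5)$ in $E_8$.

One argument excludes them all. In each case $\mathfrak c\cong\mathfrak{sl}_2$ and $I=\{j\}$, the number $m=-\alpha_j(h)$ is odd and positive, and $\alpha_k(h)=2$ for all neighbors $k$ of $j$. Any other root restricting to $a_j$ involves a neighbor of $j$, so it has a larger value on $h$. Thus the weight $a_j$ has multiplicity one in $\mathfrak g(-m)$.

On the other hand, $\sigma^2=-1$ on $\mathfrak g(-m)$, and both $\sigma$ and $\mathfrak c$ preserve the nondegenerate form $B(y,(\mathrm{ad}\,e)^mz)$ on this space. The two eigenspaces of $\sigma$ are isotropic. They are therefore dual $\mathfrak{sl}_2$-modules, hence isomorphic. So every weight has even multiplicity, a contradiction.

The remaining candidates are even. We bound the number of classes of involutions, and Table 3 exhibits that many. An entry of its third column specifies $\mathfrak g^\sigma$ and the orbit of $e$ in $\mathfrak g^\sigma$. The $G$-orbit of $e$ is identified by its Dynkin index, cf. [So]. Entries with the same $e$ have different $\mathfrak g^\sigma$, so they are not conjugate.

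- *Distinguished $e$, inner $\sigma$.* Here $C$ is a symmetric group on at most five letters. It has two classes of involutions for $F_4(a_3)$ and $E_8(a_7)$, and one in the other cases with $C\ne1$.
- *$E_6(a_3)$ in $E_7$ or $E_8$.* The center of $C^\circ$ is trivial: in $E_7$ its root is $a_7$, and in $E_8$ it has type $G_2$. Since $|C/C^\circ|=2$, there is at most one solution. Take $e$ principal in $A_5+A_1\subset E_6$, and let $\sigma$ be $-1$ in the factor $SL_2$. Its $(-1)$-eigenspace in $E_8$ is $(\Lambda^3R_6\oplus6R_6)\otimes R_2$. As $\Lambda^3R_6=R_{10}\oplus R_6\oplus R_4$, this space has no invariants. So $\sigma$ fixes $\mathfrak c$, in $E_8$ and hence in $E_7$.
- *Outer $\sigma$.* The solutions lie in one coset of the group of inner automorphisms fixing $\mathfrak s+\mathfrak c$. That group has order 2 for $E_6(a_3)$ and is trivial for $2A_2$, $E_6(a_1)$ and $E_6$. The entry for $2A_2$ does fix $\mathfrak c=G_2$, because $\tilde A_2$ already has reductive centralizer $G_2$ in $F_4$.

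**The type of $\theta$.** For $G_2$ there is only one type. In general, write an inner $\theta$ as $\exp(\pi i\lambda)$ with $\lambda$ a coweight, and put $N=|\lambda|^2$. The class of $\theta$ determines $\lambda$ up to $W$ and twice the coweight lattice. These changes preserve each of the conditions below, where congruences are modulo 4. Evaluation on fundamental coweights then gives the types.

| $\mathfrak g$ | type of $\theta$ |
|---|---|
| $F_4$ | FI if $N\equiv2$; FII if $N\equiv0$ |
| $E_6$ | EII if $3N\equiv2$; EIII if $3N\equiv0$ |
| $E_7$ | EV if $N\equiv7/2$; EVI if $N\in\mathbb Z$; EVII if $N\equiv3/2$ |
| $E_8$ | EVIII if $N\equiv0$; EIX if $N\equiv2$ |

In (a) and (b) we have $\lambda=h/2+\mu$ and $\mu\perp h$. Hence $N=|h|^2/4+|\mu|^2$.

The inner involutions in (c) are also of the form $\exp(\pi i\mu)$. Here $\mu$ is the coroot of the factor $A_1$, or $\mu=(2,0,\dots,0)$ in the usual coordinates of $B_4$ or $D_8$. In both cases $|\mu|^2+(\mu,h)\equiv0$, so $\theta$ has the same type as $\tau$.

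For outer $\sigma$, the trace of $\theta$ is the trace of $\tau$ on $\mathfrak g^\sigma$ minus its trace on the other eigenspace of $\sigma$. This is $20+6=26$ for $2A_2$, which gives EIV. It is $-4-2=-6$ in the other four cases, which gives EI.

**Passing from $G^\theta$ to $K$.** The fixed group of $\theta$ in the simply connected cover of $G$ is connected [St]. Outside $E_7$ the center of the cover has odd order, so $G^\theta=K$.

In $E_7$, the elements of $G^\theta\setminus K$ are those that exchange the two lifts of $\theta$. For EVI there are none, since the lifts have traces $\pm8$ on the 56-dimensional module. For EV and EVII the lifts are mutually inverse, hence conjugate, and $[G^\theta:K]=2$.

In these two types, (F2) shows that $G^\theta\cdot e$ is a single $K$-orbit exactly when some element of $C$ exchanges the lifts of $\sigma$. This is impossible if $\sigma=1$, or if $Z_C(\sigma)$ is generated by $C^\circ$ and $\sigma$. The latter holds for:

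- $(A_3+A_1)''$, where $C$ is connected;
- $E_7(a_3)$, $E_7(a_4)$ and $E_7(a_5)$, where $C$ is symmetric on two or three letters;
- $A_2+A_1$ and $A_4+A_1$, where the second component of $C$ inverts the element $\sigma$ of order 4.

Only $A_4$ and $E_6(a_1)$ remain, with $\mu=\omega_5$ and $\mu=\omega_7$. These coweights are not in the coroot lattice, so the two lifts are $\exp(\pm\pi i\mu)$. An element of $C$ inverting $S$ exchanges them. Theorem 2 completes the proof. $\square$

*Remark.* In [PT] an orbit is named by its characteristic, which is the element $h\in\mathfrak k$. Theorem 5 gives both $h$ and $\theta$ explicitly, so it gives the characteristic, in a different basis. For example, for $\tilde A_1$ in $F_4$ we have $h=\alpha_4^\vee$ and $\lambda=\omega_4$. Then $\mathfrak k=B_4$, and $h$ takes the values $0,0,0,-1$ on the base formed by the lowest root and $\alpha_1,\alpha_2,\alpha_3$. Its dominant form is $0001$, as in row 1 of [PT, Table 17].

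## 6. Geometric properties

*Dimensions and stabilizers.* We have $\dim K\cdot e=\frac12\dim G\cdot e$ by [KR]. If $X=\check X$, the reductive Levi factor of $\mathfrak z_{\mathfrak k}(e)$ is $\mathfrak c$, and its unipotent radical has dimension $\dim\mathfrak k-\dim K\cdot e-\dim\mathfrak c$. This gives the supplementary columns of [PT, Tables 7–18], except the one counting all $K$-orbits in $G\cdot e\cap\mathfrak p$. That column is not part of the classification of self-dual varieties and is not rederived here.

*The minimal orbit in type* EIV. The totals in Table 3 equal the numbers of rows in [PT, Tables 7–18], except that [PT, Table 9] has two rows. Its first row, the orbit $2A_1$, is not self-dual. That row gives $B_3$ as the reductive Levi factor of $\mathfrak z_{\mathfrak k}(e)$, whereas $\mathfrak c=B_3+T_1$, so condition (iii) fails. To my recollection this discrepancy is already noted in [Bu], and I claim no priority for it.

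**TABLE 2. Nonzero solutions of (1).**

A star marks the nodes $j\in I$ with $\alpha_j(h)$ odd. The number $N$ is computed for the first listed $\mu$, with the sign $+$.

| $\mathfrak g$ | $e$ | $I$ | simple roots of $\mathfrak c$ | $\mu$ | $N$ | type |
|---|---|---|---|---|---|---|
| $F_4$ | $B_3$ | $4$ | $a_4$ | none | | |
| | $\tilde A_1$ | $1,2,3^*$ | $a_1,\ a_2,\ a_1+2a_2+4a_3$ | $\pm\omega_3/2$ | 4 | FII |
| $E_6$ | $D_4(a_1)$ | $1,6$ | | $\omega_1,\ \omega_6,\ \omega_1+\omega_6$ | 22/3 | EII |
| | $A_4$ | $5,6$ | $a_6$ | $\omega_5$ | 40/3 | EIII |
| | $D_5$ | $6$ | | $\omega_6$ | 94/3 | EII |
| | $2A_1$ | $1^*,4,5,6$ | $a_4,\ a_5,\ a_6$ | $\pm\omega_1/2$ | 4/3 | EIII |
| | $A_2+A_1$ | $4^*,5,6$ | $a_5,\ a_6$ | $\pm\omega_4/2$ | 4 | EIII |
| | $A_2+2A_1$ | $1^*,4$ | $a_4$ | $\pm\omega_1/2$ | 10/3 | EII |
| | $A_3$ | $1^*,5,6$ | $a_5,\ a_6$ | $\pm\omega_1/2$ | 16/3 | EIII |
| | $A_3+A_1$ | $1^*,5^*$ | $2a_5$ | none | | |
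| | $A_4+A_1$ | $5^*$ | | $\pm\omega_5/2$ | 34/3 | EII |
| | $D_5(a_1)$ | $6^*$ | | $\pm\omega_6/2$ | 46/3 | EII |
| $E_7$ | $A_2$ | $2,4,5,6,7$ | $a_2,\ a_5,\ a_6,\ a_7,\ a_2+3a_4+2a_5+a_6$ | none | | |
| | $2A_2$ | $2,4,7$ | $a_2,\ a_4,\ a_2+2a_4+a_7$ | none | | |
| | $D_4$ | $1,6,7$ | $a_1,\ a_6,\ a_7$ | none | | |
| | $A_6$ | $2$ | $a_2$ | none | | |
| | $A_3+A_2+A_1$ | $4$ | $a_4$ | none | | |
| | $A_4+A_2$ | $5$ | $a_5$ | none | | |
| | $D_5(a_1)+A_1$ | $6$ | $a_6$ | none | | |
| | $E_6(a_3)$, $E_6$ | $7$ | $a_7$ | none | | |
| | $(A_3+A_1)''$ | $1,3,6$ | $a_1,\ a_3,\ a_3+2a_6$ | $\omega_6$ | 19/2 | EVII |
| | $D_4(a_1)$ | $1,6,7$ | $a_7,\ 2a_6+a_7,\ 2a_1+2a_6+a_7$ | $\omega_1,\ \omega_6,\ \omega_1+\omega_6$ | 8 | EVI |
| | $A_4$ | $5,6,7$ | $a_6,\ a_7$ | $\omega_5$ | 35/2 | EVII |
| | $D_5$ | $6,7$ | $a_7,\ 2a_6+a_7$ | $\omega_6$ | 34 | EVI |
| | $E_6(a_1)$ | $7$ | | $\omega_7$ | 87/2 | EV |
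| | $A_2+A_1$ | $4^*,5,6,7$ | $a_5,\ a_6,\ a_7$ | $\pm\omega_4/2$ | 11/2 | EVII |
| | $A_3+A_2$ | $2,4^*$ | $a_2$ | $\pm\omega_4/2$ | 10 | EVI |
| | $A_4+A_1$ | $5,6^*$ | | $\pm\omega_6/2$ | 23/2 | EV |
| | $A_4+A_1$ | $5,6^*$ | | $\omega_5\pm\omega_6/2$ | 24 | EVI |
| | $D_5(a_1)$ | $6^*,7$ | $a_7$ | $\pm\omega_6/2$ | 16 | EVI |
| $E_8$ | $D_4(a_1)$ | $1,6,7,8$ | $a_7,\ a_8,\ 2a_6+a_7,\ 2a_1+2a_6+a_7$ | $\omega_1,\ \omega_6,\ \omega_1+\omega_6$ | 10 | EIX |
| | $A_4+A_2$ | $5,8$ | $a_5,\ 5a_5+2a_8$ | $\omega_8$ | 14 | EIX |
| | $D_5$ | $6,7,8$ | $a_7,\ a_8,\ 2a_6+a_7$ | $\omega_6$ | 42 | EIX |
| | $A_6$ | $2,8$ | $a_2,\ 3a_2+2a_8$ | $\omega_8$ | 30 | EIX |
| | $D_5+A_2$ | $6$ | | $\omega_6$ | 44 | EVIII |
| | $D_7(a_1)$ | $1$ | | $\omega_1$ | 60 | EVIII |
| | $A_3+A_2$ | $1,3,6^*$ | $a_1,\ a_3$ | $\pm\omega_6/2$ | 10 | EIX |
| | $A_4+A_1$ | $1,3,4^*$ | $a_1,\ a_3$ | $\pm\omega_4/2$ | 18 | EIX |
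| | $D_5(a_1)$ | $6^*,7,8$ | $a_7,\ a_8,\ 4a_6+2a_7+a_8$ | $\pm\omega_6/2$ | 18 | EIX |
| | $A_4+2A_1$ | $5^*,7$ | $a_7$ | $\pm\omega_5/2$ | 16 | EVIII |
| | $D_7(a_2)$ | $1^*$ | | $\pm\omega_1/2$ | 36 | EVIII |
| | $E_6(a_1)+A_1$ | $7^*$ | | $\pm\omega_7/2$ | 44 | EVIII |

**TABLE 3. The remaining solutions and the numbers of $K$-orbits.**

In the third column, the orbit of $e$ in $\mathfrak g$ is followed, after a colon, by its orbit in $\mathfrak g^\sigma$. The latter is distinguished in $\mathfrak g^\sigma$, except where $\mathfrak g^\sigma$ is shown after $\subset$. Square brackets give Jordan block sizes. The totals include the orbits from Table 2.

| type | $\sigma=1$ | $\sigma\notin S$ | total |
|---|---|---|---|
| GI | both distinguished orbits | $G_2(a_1)$: $A_1+\tilde A_1$ | 3 |
| FI | $A_2$, $B_3$, all 4 distinguished | $F_4(a_3)$: $C_3(a_1)+A_1$ and $B_4[5,3,1]$; $F_4(a_2)$: $C_3+A_1$; $F_4(a_1)$: $B_4$ | 10 |
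| FII | $\tilde A_2$ | | 2 |
| EI | | $E_6(a_3)$: $F_4(a_2)$ and $C_4[6,2]$; $E_6(a_1)$: $C_4$; $E_6$: $F_4$ | 4 |
| EII | $A_2$, $D_4(a_1)$, $A_4$, $D_4$, $D_5$, all 3 distinguished | $E_6(a_3)$: $A_5+A_1$ | 17 |
| EIII | $2A_2$ | | 8 |
| EIV | | $2A_2$: $\tilde A_2\subset F_4$ | 1 |
| EV | $A_2+3A_1$, $A_3+A_2+A_1$, $D_5(a_1)+A_1$, all 6 distinguished | $E_7(a_5)$: $D_6[7,5]+A_1$; $E_7(a_4)$: $D_6[9,3]+A_1$; $E_7(a_3)$: $D_6+A_1$ | 27 |
| EVI | $A_2$, $2A_2$, $D_4(a_1)$, $D_4$, $A_4$, $A_4+A_2$, $E_6(a_3)$, $D_5$, $A_6$, $E_6(a_1)$, $E_6$ | $E_6(a_3)$: $A_5+A_1\subset D_6+A_1$ | 17 |
| EVII | $(3A_1)''$, $(A_3+A_1)''$, $A_5''$ | | 11 |
| EVIII | $2A_2$, $D_4(a_1)+A_2$, $A_4+A_2$, $D_4+A_2$, $A_6$, $D_5+A_2$, $D_7(a_1)$, all 11 distinguished | $E_8(a_7)$: $E_7(a_5)+A_1$ and $D_8[7,5,3,1]$; $E_8(b_6)$: $D_8[9,7]$; $E_8(a_6)$: $D_8[11,5]$; $E_8(b_5)$: $E_7(a_2)+A_1$; $E_8(a_5)$: $D_8[13,3]$; $E_8(b_4)$: $E_7(a_1)+A_1$; $E_8(a_4)$: $D_8$; $E_8(a_3)$: $E_7+A_1$ | 32 |
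| EIX | $A_2$, $D_4(a_1)$, $D_4$, $A_4$, $E_6(a_3)$, $D_5$, $E_6(a_1)$, $E_6$ | $E_6(a_3)$: $A_5+A_1\subset E_7+A_1$ | 16 |
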